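\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ov}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateMain}{Theorem~\ref{Thm:Main}}
\newtheorem*{restateEqual}{Theorem~\ref{Thm:Equal}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Polynomial-time word problems by counting letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that compressed words in a free group can be
freely reduced in deterministic polynomial time.  From this we recover
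Schleimer's algorithms for free-by-cyclic groups, for automorphism
groups of free groups, and for membership in the handlebody group.
The proof rests on two observations: a weakly increasing word is
determined by its letter counts and, after possibly reversing the
order of the alphabet, fewer than half of the positions in a word are
descents.  No result about compressed words is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Counting the letters of a compressed word is easy.  Comparing two
compressed words is harder, because the counts forget the order of the
letters.  However, nothing is forgotten if the letters are in
alphabetical order.  So cut a word into its maximal weakly increasing
pieces, its \emph{runs}, and regard each run as a letter of a new
word.  Runs may be exponentially long, but counting tells them apart.
Also, either the alphabetical order or its reverse makes the new word
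at most about half as long as the old.  Repeating this step reduces
comparison to counting.

We use this to simplify the proof of the following theorem of
Lohrey~\cite{Lohrey06}, and with it the proofs of the main results of
Schleimer's paper~\cite{Schleimer08}.

\begin{restateMain}
Given a compressed word in the generators of a free group, one can
compute a composition system for its free reduction, and so decide
whether it represents the identity, in deterministic polynomial time.
\end{restateMain}

The proof in~\cite{Schleimer08} has two substantial ingredients.  One
is Hagenah's algorithm~\cite{Hagenah00} for removing truncations from
a compressed word.  The other is Plandowski's equality
test~\cite{Plandowski94}, which controls a system of overlaps by means
of the Periodicity Lemma.  Other equality tests are due to Hirshfeld,
Jerrum, and Moller~\cite{HJM96}, to Mehlhorn, Sundar, and
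Uhrig~\cite{MSU97}, and to Lifshits~\cite{Lifshits07};
see~\cite{Lohrey15} for a survey.  The simplest that we know is
Je\.z's \emph{recompression}~\cite{Jez15}, which alternates between
replacing blocks $a^k$ and replacing suitably selected pairs $ab$.
The proof given here uses a single replacement rule.  It needs no
periodicity, no selection of pairs, and no removal of truncations.
Remark~\ref{Rem:Compare} has a closer comparison.

Section~\ref{Sec:Scripts} fixes a format for compressed words and
shows how to count in it.  Section~\ref{Sec:Reduction} deduces
Theorem~\ref{Thm:Main} from the equality test.  The applications come
next: free-by-cyclic groups in Section~\ref{Sec:FreeByCyclic}, the
group $\Aut(F_m)$ in Section~\ref{Sec:Aut}, and two membership
problems in Section~\ref{Sec:Membership}.  The equality test is proved
in Section~\ref{Sec:Runs}, which depends only on
Lemma~\ref{Lem:Product}.  We do not revisit the results on compressed
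conjugacy and on surface groups that are sketched
in~\cite{Schleimer08}, and we do not improve any running time.

\subsection*{Credits}

The theorems below are all known.  Finding cancellation by binary
search is Lohrey's method, and the reductions in
Sections~\ref{Sec:FreeByCyclic}--\ref{Sec:Membership} are, with small
changes, Schleimer's.  Comparing words by repeatedly cutting and
renaming goes back to~\cite{MSU97}.  The accounting in
Claim~\ref{Clm:Script}, where each copy survives at the price of a few
letters at its ends, comes from Je\.z's work on grammars for
uncompressed words~\cite{Jez16}; see also~\cite{KK20} for
recompression with Lempel--Ziv input.  An order on the alphabet is
used to cut uncompressed words, at local minima, in suffix
sorting~\cite{NZC11} and in grammar compression~\cite{Nunes18}.  What
we believe to be new is the replacement rule of
Section~\ref{Sec:Runs}: whole runs, recognized by their letter counts,
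for the better of two opposite orders.

\section{Compressed words and scripts}
\label{Sec:Scripts}

All algorithms are deterministic, integers are written in binary, and
alphabets are listed as part of the input.  The \emph{positions} of a
word $w$ are $0, \ldots, |w| - 1$.  We write $w[p]$ for the letter at
position $p$ and $w[I]$ for the subword occupying an interval $I$ of
positions.  We say that $I$ \emph{spells} $w[I]$.  Intervals are
specified by their endpoints.

The free group $F_m$ has basis $a_1, \ldots, a_m$.  Put
$\calL_m = \{ a_i, \ov{a}_i \}_{i=1}^m$ and let $\ov{w}$ denote the
formal inverse of a word $w$ over $\calL_m$.

A \emph{straight line program} is a list of rules $A_i \to W_i$, where
$W_i$ is a word in letters and in symbols $A_j$ with $j < i$.  By
substitution each $A_i$ produces a word $w_i$, and the last of these
is the output.  In a \emph{composition system} the right-hand sides
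may also contain truncations $A_j[I]$, which produce $w_j[I]$.  Over
$\calL_m$ we allow $\ov{A}_j$ and $\ov{A}_j[I]$ as well.  As
in~\cite{Schleimer08}, any of these is called a \emph{compressed
word}.

We shall work with the format of Ziv and Lempel~\cite{ZL77}.  A
\emph{script} is a list of instructions that writes a word $w$, its
\emph{text}, from left to right.  There are two kinds of instruction.
\begin{itemize}
\item A \emph{literal} appends one letter.
\item A \emph{copy} appends $w[I]$, where $I$ is a non-empty interval
of positions already filled.  We call $I$ the \emph{source}.  The
newly filled interval is the \emph{target}.
\end{itemize}
A request to copy an empty interval is simply omitted.  If there are
$n$ instructions then $|w| \leq 2^n$.  Thus positions have $O(n)$
bits, and the targets are found by addition.

\begin{example}
\label{Exa:Fib}
Begin with the literals $a$ and $b$.  Then copy, in turn, the prefixes
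of lengths $1, 2, 3, 5$, and $8$.  The text is the Fibonacci word
$$w = a \cdot b \cdot a \cdot ab \cdot aba \cdot abaab \cdot abaababa.$$
\end{example}

\begin{remark}
\label{Rem:Convert}
A compressed word may be exchanged, in polynomial time, for a script
with a chosen interval, and conversely.  Given the rules, write
$w_1, \ov{w}_1, w_2, \ov{w}_2, \ldots$ in that order.  Each symbol on
a right-hand side produces a letter or a known subword of some earlier
$w_j$ or $\ov{w}_j$, and the same is true of its inverse.  So each
symbol costs at most two instructions.  In the other direction, the
$k$-th instruction of a script is a rule $B_k \to B_{k-1} \, a$ or
$B_k \to B_{k-1} \, B_{k-1}[I]$, with $B_0$ empty.  One last
truncation selects the chosen interval.
\end{remark}

The next lemma is the standard device of following copies back to
their sources.  We state it for any group, as it will serve both for
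counting and for evaluating words in $F_m$.  A \emph{group operation}
is a multiplication or an inversion.

\begin{lemma}
\label{Lem:Product}
Let $w$ be the text of a given script with $n$ instructions.
\begin{enumerate}
\item Any letter $w[p]$ can be found in polynomial time.
\item Attach to each position $p$ an element $g_p$ of a group $G$.
Suppose that, for $p \geq 1$, this element depends only on the pair
$(w[p-1], w[p])$.  Then, for any interval $I$, the ordered product
$\prod_{p \in I} g_p$ can be obtained from the identity and at most
$n$ of the $g_p$ by $O(n^2)$ group operations.  The list of operations
can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $h(p) = g_0 g_1 \cdots g_p$ and $h(-1) = 1$.  The product over
$\{ p, \ldots, q \}$ is $h(p-1)^{-1} h(q)$, so it suffices to evaluate
$h$.  Consider a copy with source starting at $i$ and target starting
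at $s$.  If $s + t$ lies in the target then
$g_{s+1} \cdots g_{s+t} = g_{i+1} \cdots g_{i+t}$.  Hence
$$w[s+t] = w[i+t] \quad \text{and} \quad
  h(s+t) = h(s) h(i)^{-1} \cdot h(i+t).$$
The position $i + t$ was filled by an earlier instruction.  So, from
any position, fewer than $n$ such jumps lead to a literal.  This
proves (1).

For (2), store $h(s)$ for each literal, where $s$ is its position, and
store $h(s) h(i)^{-1}$ for each copy.  The jumps express $h(p)$ as a
product of at most $n$ stored elements, which belong to the
instruction filling $p$ and to earlier ones.  Since
$h(s) = h(s-1) g_s$ and $i < s$, the stored elements can be computed
in order, at a cost of $O(n)$ operations each.
\end{proof}

We also need the equality test, whose proof is postponed to
Section~\ref{Sec:Runs}.

\begin{restateEqual}
Given a script with text $w$, and intervals $I$ and $J$, one can
decide in polynomial time whether $w[I] = w[J]$.
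\end{restateEqual}

\section{Free reduction}
\label{Sec:Reduction}

A \emph{calculation} in $F_m$ is a sequence $x_1, \ldots, x_n$ in
which each term is specified as the identity, as a letter of
$\calL_m$, or as the result of a group operation on earlier terms.

\begin{proposition}
\label{Prop:Calculate}
Given a calculation in $F_m$, one can find in polynomial time a script
and, for each $k$, intervals spelling the reduced words for $x_k$ and
$x_k^{-1}$.  In particular, one can decide whether $x_k = 1$.
\end{proposition}

\begin{proof}
We extend a single script, term by term.  The identity is spelled by
the empty interval.  A letter needs two literals.  For an inversion,
swap the two intervals.

For a product, let $u$ and $v$ be the reduced words of the factors.
We already have intervals spelling $u$, $\ov{u}$, $v$, and $\ov{v}$.
Let $c$ be the longest common prefix of $\ov{u}$ and $v$.  Find $|c|$
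by binary search, using Theorem~\ref{Thm:Equal}.  Write
$u = u_0 \ov{c}$ and $v = c v_0$.  As $c$ is maximal, $u_0 v_0$ is the
reduced word for the product.  The words $u_0$, $v_0$, $\ov{v}_0$, and
$\ov{u}_0$ are prefixes or suffixes, of known length, of $u$, $v$,
$\ov{v}$, and $\ov{u}$.  So four copies append $u_0 v_0$ and its
inverse to the text.

The script never has more than $4n$ instructions.  Thus each binary
search makes $O(n)$ equality tests, all on inputs of polynomial size.
Finally, $x_k = 1$ exactly when its interval is empty.
\end{proof}

\begin{theorem}[Lohrey~\cite{Lohrey06}]
\label{Thm:Main}
Given a compressed word in the generators of a free group, one can
compute a composition system for its free reduction, and so decide
whether it represents the identity, in deterministic polynomial time.
\end{theorem}

\begin{proof}
By Remark~\ref{Rem:Convert} the input is $w[I]$, for the text $w$ of a
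script.  Lemma~\ref{Lem:Product}, with $G = F_m$ and $g_p = w[p]$,
gives a calculation of the element that $w[I]$ represents.  Apply
Proposition~\ref{Prop:Calculate} and convert back.
\end{proof}

This contains Theorems~3.3 and~3.5 of~\cite{Schleimer08}.  The rank
$m$ may vary with the input.

\section{Free-by-cyclic groups}
\label{Sec:FreeByCyclic}

All of the applications use the following observation
from~\cite{Schleimer08}.

\begin{lemma}
\label{Lem:Compose}
Let $\varphi_1, \ldots, \varphi_n$ be endomorphisms of $F_m$, given by
the words $\varphi_p(a_i)$.  Set
$\Phi_p = \varphi_1 \circ \cdots \circ \varphi_p$.  One can write
down, in polynomial time, a calculation containing $\Phi_p(a_i)$ for
all $i$ and all $0 \leq p \leq n$.
\end{lemma}

\begin{proof}
Start with $\Phi_0(a_i) = a_i$.  To obtain $\Phi_p(a_i)$, evaluate the
word $\varphi_p(a_i)$ at $\Phi_{p-1}(a_1), \ldots, \Phi_{p-1}(a_m)$.
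This takes at most two group operations per letter.
\end{proof}

Let $\Phi$ be an injective endomorphism of $F_m$, and form the HNN
extension
$$G_\Phi = \langle a_1, \ldots, a_m, t \mid
   t a_i t^{-1} = \Phi(a_i) \text{ for all } i \rangle.$$
The natural map $F_m \to G_\Phi$ is
injective~\cite[Chapter~IV.2]{LS77}.  When $\Phi$ is an automorphism,
$G_\Phi$ is free-by-cyclic.

\begin{theorem}[{\cite[Section~4]{Schleimer08}}]
\label{Thm:FreeByCyclic}
One can decide in polynomial time whether a word represents the
identity of $G_\Phi$.
\end{theorem}

\begin{proof}
Let $W$ be a word of length $n$.  If the exponent sum of $t$ in $W$ is
non-zero then $W \neq 1$.  Suppose it is zero.  Let $y_1, \ldots, y_k$
be the successive letters of $W$ that lie in $\calL_m$, and let $e_j$
be the exponent sum of $t$ to the left of $y_j$.  In $G_\Phi$ we have
$$t^n W t^{-n} = \prod_{j=1}^k t^{n + e_j} y_j t^{-(n + e_j)}
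               = \prod_{j=1}^k \Phi^{n + e_j}(y_j),$$
where $0 \leq n + e_j \leq 2n$.  Lemma~\ref{Lem:Compose} yields a
calculation of the right-hand side in $F_m$.
Proposition~\ref{Prop:Calculate} decides whether it is trivial.
\end{proof}

\section{Automorphisms of free groups}
\label{Sec:Aut}

Fix a finite generating set for $\Aut(F_m)$ that is closed under
inversion, such as the Nielsen generators and their
inverses~\cite[Chapter~I.4]{LS77}.

\begin{theorem}[{\cite[Theorem~5.2]{Schleimer08}}]
\label{Thm:Aut}
One can decide in polynomial time whether a product of generators is
the identity of $\Aut(F_m)$.
\end{theorem}

\begin{proof}
The product $\Phi$ is the identity exactly when
$\Phi(a_i) a_i^{-1} = 1$ for every $i$.  Test this using
Lemma~\ref{Lem:Compose} and Proposition~\ref{Prop:Calculate}.
\end{proof}

\section{Membership problems}
\label{Sec:Membership}

We begin with the subgroup of inner automorphisms.  Membership in it
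is the word problem for $\Out(F_m)$.

\begin{theorem}[{\cite[Theorem~6.1]{Schleimer08}}]
\label{Thm:Out}
One can decide in polynomial time whether a product of generators of
$\Aut(F_m)$ is inner.
\end{theorem}

\begin{proof}
For $m = 1$ this is Theorem~\ref{Thm:Aut}, so suppose $m \geq 2$.  Let
$\Phi$ be the product.  As above, find intervals spelling the reduced
words $v_i$ for $\Phi(a_i)$.  Suppose that $\Phi$ is conjugation by a
reduced word $u$.  For some $i \in \{ 1, 2 \}$ the word $u$ ends in
neither $a_i$ nor $\ov{a}_i$.  Then $u a_i \ov{u}$ is reduced, so $u$
is the prefix of $v_i$ of length $\lfloor |v_i|/2 \rfloor$.  Thus
there are only two candidates for $u$.  For each, use
Theorem~\ref{Thm:Main} to test whether the compressed words
$u a_j \ov{u} \, \ov{v}_j$ are trivial for all $j$.
\end{proof}

Now fix a handlebody $V$ of genus $g$, with boundary $S$.  Choose
disjoint disks $D_1, \ldots, D_g$ that cut $V$ into a ball.  Take
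standard generators $a_i, b_i$ of $\pi_1(S, x)$, so that $b_i$ is
freely homotopic to $\partial D_i$ and the $a_i$ map to a free basis
of $\pi_1(V, x)$.  The topological input is the same classical
criterion as in~\cite{Schleimer08}; see also~\cite{Griffiths64}.

\begin{lemma}
\label{Lem:Extend}
A homeomorphism $f$ of $(S, x)$ extends to a homeomorphism of $V$ if
and only if every $f_*(b_i)$ is trivial in $\pi_1(V, x)$.
\end{lemma}

\begin{proof}
Necessity is clear.  For sufficiency recall Dehn's
Lemma~\cite{Hempel76}: a simple closed curve in the boundary of a
three-manifold, null-homotopic in the manifold, bounds a properly
embedded disk.  So the disjoint curves $f(\partial D_i)$ bound disks
$E_i$, which we make disjoint by surgery along innermost circles.
Cutting $V$ along the $E_i$ leaves an irreducible manifold bounded by
one sphere, hence a ball.  Extend $f$ by coning, first from $D_i$ to
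$E_i$ and then from ball to ball.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.4]{Schleimer08}}]
\label{Thm:Handlebody}
Fix a finite generating set of the mapping class group $\MCG(S)$,
closed under inversion.  One can decide in polynomial time whether a
product of generators lies in the handlebody subgroup $\MCG(V)$.
\end{theorem}

\begin{proof}
Let $F_{2g}$ be free on the symbols $a_i$ and $b_i$.  Represent each
generator $\tau$ by a homeomorphism fixing $x$.  Choose, once and for
all, words for $\tau_*(a_i)$ and $\tau_*(b_i)$.  These define an
endomorphism $\varphi_\tau$ of $F_{2g}$ that lifts $\tau_*$.  Let
$\rho$ be the endomorphism fixing every $a_i$ and killing every $b_i$.
Its kernel is that of $F_{2g} \to \pi_1(V, x)$.  By
Lemma~\ref{Lem:Extend}, the product $\tau_1 \cdots \tau_n$ lies in
$\MCG(V)$ if and only if
$$(\rho \circ \varphi_{\tau_1} \circ \cdots \circ
   \varphi_{\tau_n})(b_i) = 1 \quad \text{for all } i.$$
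Lemma~\ref{Lem:Compose} and Proposition~\ref{Prop:Calculate} decide
this.
\end{proof}

\section{The run algorithm}
\label{Sec:Runs}

It remains to prove the equality test.  The statement is due to
Plandowski~\cite{Plandowski94} for straight line programs; for
Lempel--Ziv encodings see~\cite{GKPR96}.

\begin{theorem}
\label{Thm:Equal}
Given a script with text $w$, and intervals $I$ and $J$, one can
decide in polynomial time whether $w[I] = w[J]$.
\end{theorem}

\subsection*{Runs}

Fix a total order on the alphabet $\calL$.  A position $p \geq 1$ is a
\emph{descent} of $w$ if $w[p-1] > w[p]$.  Cutting just before each
descent divides $w$ into its \emph{runs}.  The \emph{content} of a
word is the vector in $\ZZ^{\calL}$ recording how often each letter
occurs.  Runs are weakly increasing, so two runs are equal as words if
and only if they have the same content.

Let $w'$ be the word with one letter for each run of $w$, where two
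runs receive the same letter exactly when they are equal as words.
Let $r(p)$ be the number of descents at or before $p$.  Thus position
$p$ of $w$ lies in the run recorded at position $r(p)$ of $w'$.

For a non-empty interval $I = \{ i, \ldots, j \}$ define
$$I' = \{ q \mid r(i) < q < r(j) \}.$$
The runs of the word $w[I]$ are obtained by intersecting the runs of
$w$ with $I$, so there are $r(j) - r(i) + 1$ of them.  Apart from the
first and the last, they are entire runs of $w$, and $w'[I']$ lists
them.  The \emph{frame} of $I$ is the remaining information: the
number of runs of $w[I]$, the content of the first, and the content of
the last.

\begin{claim}
\label{Clm:Descend}
Suppose that $I$ and $J$ are non-empty.  Then $w[I] = w[J]$ if and
only if $I$ and $J$ have the same frame and $w'[I'] = w'[J']$.
\end{claim}

\begin{proof}
Each condition says that $w[I]$ and $w[J]$ have the same sequence of
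runs.
\end{proof}

\begin{example}
With $a < b$, the text of Example~\ref{Exa:Fib} has runs
$$ab \mid aab \mid ab \mid aab \mid aab \mid ab \mid aab \mid ab \mid a,$$
so $w' = xyxyyxyxz$.  The last copy has source $I = \{0, \ldots, 7\}$
and target $J = \{13, \ldots, 20\}$.  Both spell a word with four
runs, the first being $ab$ and the last $a$.  Here $I' = \{1, 2\}$ and
$J' = \{6, 7\}$, and both spell $yx$.
\end{example}

\begin{claim}
\label{Clm:Count}
From a script for $w$ one can compute, in polynomial time, any value
$r(p)$, the interval occupied by any given run, and the content of any
$w[I]$.  Hence one can compute $I'$ and the frame of $I$.
\end{claim}

\begin{proof}
For $r$, apply Lemma~\ref{Lem:Product} to the additive group $\ZZ$,
with $g_p$ equal to one at descents and zero elsewhere.  For contents,
apply it to $\ZZ^{\calL}$, with $g_p$ the content of the letter
$w[p]$.  The $O(n^2)$ additions and negations produce integers with
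$O(n^2)$ bits.  Since $r$ is weakly increasing, binary search finds
the endpoints of the interval $r^{-1}(q)$ occupied by run number $q$.
\end{proof}

\subsection*{A script for the runs}

Each copy in a script is a known equality $w[I] = w[J]$.  So
Claim~\ref{Clm:Descend} carries the script, as well as the question,
from $w$ to $w'$.

\begin{claim}
\label{Clm:Script}
From a script for $w$ with $\ell$ literals and $c$ copies one can
compute, in polynomial time, a script for $w'$ with at most
$\ell + 2c$ literals and at most $c$ copies.
\end{claim}

\begin{proof}
Call a run \emph{marked} if it contains the position of a literal or
an endpoint of a target.  At most $\ell + 2c$ runs are marked.  Using
Claim~\ref{Clm:Count}, find their numbers and contents.  Assign the
letters $1, 2, 3, \ldots$ to the distinct contents found.

A run is unmarked exactly when it lies inside some target $J$ and
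misses both endpoints of $J$; that is, when its number lies in $J'$.
Thus the positions of $w'$ are partitioned into the non-empty
intervals $J'$ and the single positions of the marked runs.  Suppose
that $J$ is a target with source $I$.  Then $w'[J'] = w'[I']$, by
Claim~\ref{Clm:Descend}.  Also, $I'$ lies to the left of $J'$, because
$I$ lies to the left of $J$ and $r$ is weakly increasing.

So write $w'$ from left to right, using a literal for each marked run
and a copy with source $I'$ for each non-empty $J'$.  Every unmarked
run repeats an earlier run, so no further letters are needed.
\end{proof}

\subsection*{Halving}

We are still free to choose the order.

\begin{proof}[Proof of Theorem~\ref{Thm:Equal}]
Repeat the following round.
\begin{enumerate}
\item If $I$ or $J$ is empty, stop.  The answer is yes exactly when
both are empty.
\item Order the alphabet either as listed or in reverse, whichever
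gives $w[I]$ fewer descents.  In case of a tie take either.
\item If the frames of $I$ and $J$ differ, stop and answer no.
\item Replace the script by a script for $w'$, and replace $I$ and $J$
by $I'$ and $J'$.
\end{enumerate}
By Claim~\ref{Clm:Descend} the answer is correct.

No position is a descent both for an order and for its reverse.  So
after step (2) the word $w[I]$ has at most $(|I| - 1)/2$ descents, and
therefore $|I'| < |I|/2$.  Suppose that the given script has $n$
instructions.  Initially $|I| \leq 2^n$, so step (4) occurs at most
$n$ times.  By Claim~\ref{Clm:Script} the number of copies never
exceeds $n$, and each round adds at most $2n$ literals.  Hence every
script that occurs has at most $n + 2n^2$ instructions, and every new
alphabet has at most that many letters.  By Claims~\ref{Clm:Count}
and~\ref{Clm:Script}, each round takes time polynomial in the size of
the original input.
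\end{proof}

\begin{remark}
\label{Rem:Compare}
The methods of~\cite{MSU97} and~\cite{Jez15} replace short pieces,
which can be compared by reading them.  A rule that looks only at
nearby letters cannot cut a long block $a^k$ into short pieces and
also shorten it, so blocks need a replacement step of their own.  One
must then choose the short pieces consistently and prove that the word
shrinks.  This is done by deterministic coin tossing in~\cite{MSU97}.
In recompression it is done by treating the pairs one at a time, or by
finding a partition of the alphabet that separates a fixed fraction of
the adjacent pairs; the grammar is repaired before each kind of
replacement.

These steps disappear once pieces are compared by counting, for then
they may be as long as we like.  Every block already lies inside a
run, the runs never overlap, and one of two orders halves the word.
The price is speed: Je\.z's algorithm is considerably faster.
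\end{remark}

\begin{thebibliography}{99}

\bibitem{GKPR96}
L.~G\c{a}sieniec, M.~Karpinski, W.~Plandowski, and W.~Rytter.
Efficient algorithms for Lempel--Ziv encoding.
In \emph{SWAT '96}, LNCS 1097, pages 392--403. Springer, 1996.

\bibitem{Griffiths64}
H.~B. Griffiths.
Automorphisms of a 3-dimensional handlebody.
\emph{Abh. Math. Sem. Univ. Hamburg}, 26:191--210, 1964.

\bibitem{Hagenah00}
C.~Hagenah.
\emph{Gleichungen mit regul\"aren Randbedingungen \"uber freien
Gruppen}. Dissertation, Universit\"at Stuttgart, 2000.

\bibitem{Hempel76}
J.~Hempel.
\emph{$3$-Manifolds}. Ann. of Math. Studies 86.
Princeton University Press, 1976.

\bibitem{HJM96}
Y.~Hirshfeld, M.~Jerrum, and F.~Moller.
A polynomial algorithm for deciding bisimilarity of normed
context-free processes.
\emph{Theoret. Comput. Sci.}, 158:143--159, 1996.

\bibitem{Jez15}
A.~Je\.z.
Faster fully compressed pattern matching by recompression.
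\emph{ACM Trans. Algorithms}, 11(3), Article 20, 2015.
arXiv:1111.3244.

\bibitem{Jez16}
A.~Je\.z.
A really simple approximation of smallest grammar.
\emph{Theoret. Comput. Sci.}, 616:141--150, 2016. arXiv:1403.4445.

\bibitem{KK20}
D.~Kempa and T.~Kociumaka.
Resolution of the Burrows--Wheeler transform conjecture.
In \emph{FOCS 2020}. arXiv:1910.10631.

\bibitem{Lifshits07}
Y.~Lifshits.
Processing compressed texts: a tractability border.
In \emph{CPM 2007}, LNCS 4580, pages 228--240. Springer, 2007.

\bibitem{Lohrey06}
M.~Lohrey.
Word problems and membership problems on compressed words.
\emph{SIAM J. Comput.}, 35(5):1210--1240, 2006.
Conference version in \emph{ICALP 2004}.

\bibitem{Lohrey15}
M.~Lohrey.
Equality testing of compressed strings.
In \emph{WORDS 2015}, LNCS 9304, pages 14--26. Springer, 2015.

\bibitem{LS77}
R.~C. Lyndon and P.~E. Schupp.
\emph{Combinatorial group theory}. Springer, 1977.

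\bibitem{MSU97}
K.~Mehlhorn, R.~Sundar, and C.~Uhrig.
Maintaining dynamic sequences under equality tests in polylogarithmic
time. \emph{Algorithmica}, 17(2):183--198, 1997.

\bibitem{NZC11}
G.~Nong, S.~Zhang, and W.~H. Chan.
Two efficient algorithms for linear time suffix array construction.
\emph{IEEE Trans. Comput.}, 60(10):1471--1484, 2011.

\bibitem{Nunes18}
D.~S.~N. Nunes, F.~A. Louza, S.~Gog, M.~Ayala-Rinc\'on, and G.~Navarro.
A grammar compression algorithm based on induced suffix sorting.
In \emph{DCC 2018}. arXiv:1711.03205.

\bibitem{Plandowski94}
W.~Plandowski.
Testing equivalence of morphisms on context-free languages.
In \emph{ESA '94}, LNCS 855, pages 460--470. Springer, 1994.

\bibitem{Schleimer08}
S.~Schleimer.
Polynomial-time word problems.
\emph{Comment. Math. Helv.}, 83(4):741--765, 2008.
arXiv:math/0608563.

\bibitem{ZL77}
J.~Ziv and A.~Lempel.
A universal algorithm for sequential data compression.
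\emph{IEEE Trans. Inform. Theory}, 23(3):337--343, 1977.

\end{thebibliography}

\end{document}
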